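\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Elementary proof of critical norm blow-up]
{An elementary proof of blow-up of the critical $L^q$ norm \\ for type I solutions of the semilinear heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35K58, 35B44, 35B33, 35B60.}
\keywords{Semilinear heat equation, critical $L^q$ norm, type~I blow-up, barrier, logarithmic convexity}

\begin{abstract}
We give a short proof of the theorem of Mizoguchi and Souplet on the equation $u_t=\Delta u+|u|^{p-1}u$:
type~I blow-up forces the critical $L^q$ norm to tend to infinity, both globally and near each blow-up point.
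As in their result, the exponent $p>1$, the smooth domain and the sign of the solution are arbitrary.

The original proof relies on delayed smoothing in Gaussian spaces, backward uniqueness in a half-space and unique continuation.
We need none of these, and no Carleman inequality. They are replaced by {\it one explicit barrier}
and {\it one logarithmic convexity computation}.
Only the maximum principle and standard local parabolic regularity are used without proof.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background}
Let $p>1$, $N\ge1$, and let $\Omega\subset\R^N$ be a smooth domain, bounded or not. This note is concerned with the problem
\begin{equation}\label{P}
\left\{
\begin{array}{rcll}
u_t&=&\Delta u+|u|^{p-1}u, &\quad t>0,\ x\in\Omega,\\[1mm]
u&=&0, &\quad t>0,\ x\in\partial\Omega,\\[1mm]
u(0,x)&=&u_0(x), &\quad x\in\Omega,
\end{array}
\right.
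\end{equation}
with $u_0\in L^\infty(\Omega)$. We assume that the maximal classical solution $u$ has a finite existence time~$T$,
so that $\|u(t)\|_\infty\to\infty$ as $t\to T$. We put
$$\beta=1/(p-1),\qquad q^*=N(p-1)/2,\qquad p_S=(N+2)/(N-2)_+,$$
and keep the usual notation for $L^{q^*}$ when $q^*<1$. Open balls are written $B_r(a)$, with $B_r=B_r(0)$.
A point $a\in\overline\Omega$ is a {\it blow-up point} if $|u(t_n,x_n)|\to\infty$ along some sequence $(t_n,x_n)\to(T,a)$.
The blow-up is of {\it type~I} if, for some $M>0$,
\begin{equation}\label{typeI}
\|u(t)\|_\infty\le M(T-t)^{-\beta},\qquad 0<t<T.
\end{equation}

Since $2\beta q^*=N$, the scaling $u\mapsto\lambda^{2\beta}u(\lambda^2t,\lambda x)$ of the equation preserves the $L^{q^*}$ norm.
Brezis and Cazenave \cite{BC96} asked whether this norm must blow up when $T<\infty$.
The main answers are as follows.

\begin{itemize}
\item[(a)] It does, for every $p>1$ and every $\Omega$, if the blow-up is of type~I. This is the theorem of Mizoguchi and Souplet \cite{MS19}.
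\item[(b)] It need not when $p=p_S$. The solutions of \cite{Sch12}, \cite{dPMW19}, which are not of type~I, stay bounded in $L^{q^*}$ (see the appendix of \cite{MS19}).
\item[(c)] For $p>p_S$ and without assuming \eqref{typeI}, Miura and Takahashi proved that the norm is unbounded \cite{MT26},
and that it tends to infinity if $\Omega=\R^N$ \cite{MT23}.
Rates were obtained in \cite{BMT24} by means of quantitative Carleman inequalities.
\end{itemize}

The results in (c) have longer proofs and do not contain (a).
As far as we know, the argument of \cite{MS19} has remained the only proof of (a) in its full generality.
Our purpose is to give a simpler one.

\subsection{Main results}
We prove the following statement, which is \cite[Theorem~1]{MS19}.

\begin{thm}\label{thm1}
Let $p>1$, let $\Omega\subset\R^N$ be a smooth domain and let $u_0\in L^\infty(\Omega)$.
Suppose that the solution $u$ of \eqref{P} blows up at time $T$ and satisfies \eqref{typeI}. Then:
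\begin{itemize}
\item[(i)] $\|u(t)\|_{L^{q^*}(\Omega)}\to\infty$ as $t\to T$;
\item[(ii)] if $a\in\overline\Omega$ is a blow-up point and $r>0$, then
$$\lim_{t\to T}\int_{\Omega\cap B_r(a)}|u(t,x)|^{q^*}\,dx=\infty.$$
\end{itemize}
\end{thm}

\begin{rem}
(i) The norm in assertion (i) may be infinite before time $T$ if $\Omega$ is unbounded.
The smoothness of $\partial\Omega$ is not required to be uniform at infinity.

\smallskip
(ii) Type~I blow-up on $\partial\Omega$ has very recently been excluded for nonnegative solutions in uniformly $C^2$ domains \cite{FI26},
and for solutions of any sign in bounded domains \cite{Tor26}.
We do not use these results, since a boundary point costs us only an odd reflection.
\end{rem}

\subsection{Outline of proof}
Suppose that the $L^{q^*}$ norm near a blow-up point stays bounded along a sequence $t_n\to T$.
Rescaling at the times $t_n$, we obtain in the limit a solution $v$ with $|v|\le M|t|^{-\beta}$ for $t<0$ and $v(-1)\in L^{q^*}$.
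Two facts then lead to a contradiction.

The first is that a type~I solution which is small on a large ball at time $-1$ stays small on the concentric unit ball up to time $0$
(Proposition~\ref{prop-small}). This follows by comparison with the function
$$\eps(t+2)+\eta\,|t|^{-k}(|x|-1)_+^{2k+2}.$$
Used at the origin, this fact gives $v(-1)\not\equiv0$.
Used at one distant point, it allows us to pass to the limit up to $t=0$ in some ball $B$, where we find $v=O(|t|)$.

The second is that $v=O(|t|)$ on a {\it single ball} already implies $v(-1)\equiv0$,
whatever the singularities of $v$ elsewhere at $t=0$ (Proposition~\ref{prop-BU}).
To see this, we measure $v$ in $L^2$ against the backward heat kernel whose pole is at the center of $B$ at a small positive time $\delta$,
and we stop at time $-\tau$, where $\tau=\exp(-\delta^{-1/2})$.
At that time the norm is $O(\tau)$.
But logarithmic convexity keeps it above $\exp(-C\log^2\delta)$, which is much larger than $\tau$.

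\begin{rem}
(i) {\bf Rescaling.} The rescaling at the times $t_n$, and the use of scale invariance to make the final trace of the limit vanish,
are taken from \cite{MS19}. They go back to work on the Navier--Stokes equations \cite{ESS03}, \cite{Ser12}.
Our contribution lies in the two tools of Section~2.

\smallskip
(ii) {\bf Excluding blow-up.} Criteria of the same kind as Proposition~\ref{prop-small} are well known, starting with Giga and Kohn \cite{GK89}.
The one in \cite{MS19}, which follows \cite{AHV97}, \cite{Sou09}, uses the delayed smoothing of the Ornstein--Uhlenbeck semigroup.
It yields weighted integral bounds, which must then be converted into pointwise bounds for the rescaled sequence.
Closer to ours is the criterion of Fujishima and Ishige \cite[Proposition~2.1]{FI14}, which also rests on comparison.
The barrier above gives the uniform pointwise bound in one step.

\smallskip
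(iii) {\bf Backward uniqueness.} In \cite{MS19} the limit is controlled outside a large ball,
and the proof ends with the half-space backward uniqueness theorem and the unique continuation theorem of \cite{ESS03}.
Both depend on Carleman inequalities, and Proposition~\ref{prop-BU} replaces both.
The computation behind it (Lemma~\ref{lem-conv}) is classical; see \cite{AN67}, \cite{BT73} and, for the Gaussian weight, Poon \cite{Poon96}.
Placing the pole slightly after the final time in order to localize in a ball is also a known device; see \cite{EFV06}, \cite{PW13}.
Those works do not allow potentials of size $1/|t|$, as $|v|^{p-1}$ may be here.
What we add is the observation that such a potential is harmless if one stops at the time $-\tau$.
\end{rem}

Section~2 establishes the two tools, and Theorem~\ref{thm1} is deduced from them in Section~3.

\section{Preliminaries}

In this section the blow-up time is moved to $0$, and we deal with classical solutions of
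\begin{equation}\label{E}
v_t-\Delta v=|v|^{p-1}v
\end{equation}
subject to the bound
\begin{equation}\label{I}
|v(t,x)|\le M|t|^{-\beta}.
\end{equation}
We shall use the following standard consequences of the linear $L^q$ and Schauder estimates \cite[Chapter~IV]{LSU}.
In both, $\theta>0$ is arbitrary and the bounds depend only on $N,p,L,R,\theta$.

\begin{itemize}
\item[(R1)] If $v$ solves \eqref{E} with $|v|\le L$ in $(t_1,t_2)\times B_R(b)$,
then $v,\nabla v,D^2v,v_t$ are bounded in a H\"older norm on $(t_1+\theta,t_2)\times B_{R/2}(b)$.
\smallskip
\item[(R2)] Let $G$ be the part of $B_R$ above the graph of a function with $C^2$ norm at most $1$.
If $v$ solves \eqref{E} with $|v|\le L$ in $(t_1,t_2)\times G$ and vanishes continuously on the graph,
then $v$ is bounded in a H\"older norm on $(t_1+\theta,t_2)\times(G\cap B_{R/2})$.
If the graph is a hyperplane through $0$, the odd reflection of $v$ is a classical solution of \eqref{E} in $(t_1,t_2)\times B_R$.
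\end{itemize}

\subsection{A barrier and a local criterion for excluding blow-up}

\begin{prop}\label{prop-small}
There exist $\eps=\eps(p)>0$ and $K=K(N,p,M)>1$ with the following property.
Let $G\subset\R^N$ be open and $b\in\R^N$.
Let $v\in C([-1,0)\times\overline G)$ satisfy \eqref{E}, \eqref{I} in $(-1,0)\times G$ and vanish on $[-1,0)\times\partial G$.
If $|v(-1,\cdot)|\le\eps$ in $G\cap B_K(b)$, then
$$|v|\le2\eps\quad\hbox{ in }[-1,0)\times(G\cap B_1(b)).$$
\end{prop}

\begin{proof}
We may take $b=0$. Since $-v$ satisfies the same assumptions, it suffices to bound $v$ from above.
Define $\eps>0$ by $(4\eps)^p=\eps/2$, and set $A=2M^{p-1}$ and $m(t)=\eps(t+2)\in[\eps,2\eps]$. Then
\begin{equation}\label{nonlin}
v^p\le\frac\eps2+\frac A{|t|}(v-m)\quad\hbox{ wherever $v>m$.}
\end{equation}
Indeed, this is clear if $v\le4\eps$. If $v>4\eps$, then $v\le2(v-m)$, while $v^{p-1}\le M^{p-1}/|t|$ by \eqref{I}.

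Next let $k=A+\beta+1$, $c=(2k+2)(2k+N)$, $\eta=\eps/(2c^{k+1})$, and
$$\Psi=\eta\,|t|^{-k}d^{2k+2},\qquad d=(|x|-1)_+,\qquad h=d^2/|t|.$$
We have $\Psi/|t|=\eta h^{k+1}$ and $\Psi_t=k\eta h^{k+1}$. Since $d\le|x|$, we also have
$$\Delta\Psi=\eta(2k+2)\Bigl(2k+1+(N-1)\frac d{|x|}\Bigr)h^k\le c\eta h^k.$$
As $k-A\ge1$, it follows that
\begin{equation}\label{barrier}
\Psi_t-\Delta\Psi-\frac A{|t|}\Psi\ge\eta h^k(h-c)\ge-\eta c^{k+1}=-\frac\eps2.
\end{equation}
By \eqref{nonlin}, \eqref{barrier} and $m'=\eps$, the function $z=v-m-\Psi$ satisfies
\begin{equation}\label{zineq}
z_t-\Delta z\le\frac A{|t|}z\quad\hbox{ wherever $z>0$.}
\end{equation}

Define $K>1$ by $\eta(K-1)^{2k+2}=M$. For $|x|=K$ we have $\Psi=M|t|^{-k}\ge M|t|^{-\beta}$.
Hence $z\le0$ on the parabolic boundary of $(-1,0)\times(G\cap B_K)$.
By \eqref{zineq} and the maximum principle, applied on each time interval $[-1,t']$ with $t'<0$, we get $z\le0$ in this whole cylinder.
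Since $\Psi=0$ for $|x|\le1$, the proposition follows.
\end{proof}

\subsection{Backward uniqueness from a ball}

\begin{prop}\label{prop-BU}
Let $v$ satisfy \eqref{E}, \eqref{I} in $(-2,0)\times\R^N$. Suppose that, for some ball $B$ and some $C_0>0$,
\begin{equation}\label{vanish}
|v(t,x)|\le C_0|t|\quad\hbox{ in }(-1/2,0)\times B.
\end{equation}
Then $v(-1,\cdot)\equiv0$.
\end{prop}

For the proof, let $(\cdot,\cdot)$ and $\|\cdot\|$ be the inner product and the norm of $L^2(\R^N,e^{-|y|^2/4}dy)$,
and let $\cL=\Delta-\frac y2\cdot\nabla$. Integration by parts gives $(\cL\phi,\psi)=-(\nabla\phi,\nabla\psi)$.
We first recall the logarithmic convexity inequality, with its proof.

\begin{lem}\label{lem-conv}
Let $w\in C^{1,2}([s_0,s_0+\ell]\times\R^N)$, with $w,w_s,\nabla w,D^2w$ bounded by a multiple of $1+|y|$.
Suppose that $\|w\|>0$ and $\|w_s-\cL w\|\le\Lambda\|w\|$ on $[s_0,s_0+\ell]$, and set $Q=\|\nabla w\|^2/\|w\|^2$. Then
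$$\log\frac{\|w(s_0)\|}{\|w(s_0+\ell)\|}\le\bigl(Q(s_0)+\Lambda\bigr)\ell+\frac{\Lambda^2\ell^2}4.$$
\end{lem}

\begin{proof}
From the identity $\|\nabla w(s')\|^2-\|\nabla w(s)\|^2=-\bigl(\cL w(s')+\cL w(s),w(s')-w(s)\bigr)$,
we see that $\|\nabla w\|^2$ has derivative $-2(\cL w,w_s)$.
Put $g=w_s-\cL w$ and $\zeta=\cL w+Qw$. Then $(\zeta,w)=0$ and $w_s=\zeta-Qw+g$, so that
$$\|w\|^2Q'=-2(\zeta,w_s)=-2\|\zeta\|^2-2(\zeta,g)\le\tfrac12\|g\|^2.$$
Thus $Q'\le\Lambda^2/2$, and
$$-\frac d{ds}\log\|w\|=Q-\frac{(g,w)}{\|w\|^2}\le Q(s_0)+\frac{\Lambda^2}2(s-s_0)+\Lambda.$$
It remains to integrate in $s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-BU}]
We may take $B=B_r$. Assume that $v(-1,\cdot)\not\equiv0$. Let $\delta\in(0,1/2)$ be small and let
$$\tau=\exp(-\delta^{-1/2})<\delta.$$
All constants below are independent of $\delta$. For $-1\le t\le-\tau$, we set
$$w(s,y)=v(t,x),\qquad s=-\log(\delta-t),\qquad y=\frac x{\sqrt{\delta-t}}.$$
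Then $s$ runs over an interval $[s_0,s_1]$ of length at most $\log(2/\delta)$, and
$$w_s-\cL w=g:=(\delta-t)|w|^{p-1}w.$$
By (R1), $w$ has the regularity required in Lemma~\ref{lem-conv}.
Moreover $w(s_0,y)=v(-1,y\sqrt{1+\delta})$, and $v(-1,\cdot)$ is nontrivial, bounded and Lipschitz. Hence, for small $\delta$,
\begin{equation}\label{initial}
\|w(s_0)\|\ge c_0>0,\qquad Q(s_0)\le C.
\end{equation}

We claim that there is $C_1\ge1$ such that, for small $\delta$,
\begin{equation}\label{claim}
\|g(s)\|\le C_1\|w(s)\|+\tau\quad\hbox{on $[s_0,s_1]$},\qquad\hbox{and}\qquad\|w(s_1)\|\le C_1\tau.
\end{equation}
To check this, let $E=\{|y|\ge r/\sqrt{2\delta}\}$ and distinguish three regions.
\begin{itemize}
\item[-] If $t\le-\delta$, then $\delta-t\le2|t|$, and \eqref{I} gives $|g|\le2M^{p-1}|w|$.
\item[-] If $t>-\delta$ and $y\notin E$, then $|x|<r$, and \eqref{vanish} gives $|w|\le C_0|t|$ and $|g|\le C_0^{p-1}|w|$.
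\item[-] If $t>-\delta$ and $y\in E$, then \eqref{I} gives $|w|+|g|\le C\tau^{-p\beta}$.
\end{itemize}
The third region contributes to $\|w\|$ and $\|g\|$ at most
$$C\tau^{-p\beta}\Bigl(\int_Ee^{-|y|^2/4}\,dy\Bigr)^{1/2}\le C\exp\Bigl(\frac{p\beta}{\sqrt\delta}-\frac{r^2}{32\delta}\Bigr),$$
which is less than $\tau$ for small $\delta$. Since $s_1$ corresponds to $t=-\tau>-\delta$, this proves \eqref{claim}.

For small $\delta$ we have $c_0>C_1\tau$. By \eqref{initial} and \eqref{claim}, there is then a first $s_2\in(s_0,s_1]$ such that $\|w(s_2)\|=C_1\tau$.
On $[s_0,s_2]$ we have $\|w\|\ge\tau$, hence $\|g\|\le(C_1+1)\|w\|$.
Lemma~\ref{lem-conv} on this interval yields
$$\frac1{\sqrt\delta}+\log\frac{c_0}{C_1}\le\log\frac{\|w(s_0)\|}{\|w(s_2)\|}\le C\log^2\frac2\delta,$$
which is impossible as $\delta\to0$.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}

We extend $u$ by $0$ outside $\Omega$ and take $\eps,K$ from Proposition~\ref{prop-small}.
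Assertion (ii) is proved in Steps 1--3, and assertion (i) in Step~4.

\smallskip
{\bf Step 1.} {\it Rescaling and nontriviality of the limit.}
We may assume $a=0$. If (ii) fails, there are $r,M_1>0$ and $t_n\to T$ such that
\begin{equation}\label{contra}
\int_{B_r}|u(t_n,x)|^{q^*}\,dx\le M_1.
\end{equation}
Put $\lambda_n=\sqrt{T-t_n}$, $\Omega_n=\lambda_n^{-1}\Omega$ and, for large $n$,
$$v_n(t,x)=\lambda_n^{2\beta}u(T+\lambda_n^2t,\lambda_nx),\qquad-2<t<0,\ x\in\R^N.$$
The function $v_n$ satisfies \eqref{I}, solves \eqref{E} for $x\in\Omega_n$, and vanishes for $x\notin\Omega_n$.
If $0\in\Omega$, the domains $\Omega_n$ exhaust $D=\R^N$.
If $0\in\partial\Omega$, they converge locally in the $C^2$ sense to a half-space $D$.
By (R1), (R2) and the Arzel\`a--Ascoli theorem, we may pass to a subsequence so that
\begin{equation}\label{conv}
v_n\to v\quad\hbox{ locally uniformly in }(-2,0)\times\R^N,
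\end{equation}
where $v$ solves \eqref{E} for $x\in D$ and vanishes for $x\notin D$.
Let $\tilde v=v$ if $D=\R^N$, and otherwise let $\tilde v$ be the odd extension of $v|_D$ across $\partial D$.
In both cases $\tilde v$ satisfies \eqref{E}, \eqref{I} in $(-2,0)\times\R^N$.

We have
\begin{equation}\label{nontrivial}
\tilde v(-1,\cdot)\not\equiv0.
\end{equation}
Otherwise \eqref{conv} would give $|v_n(-1,\cdot)|\le\eps$ in $B_K$ for some $n$.
By Proposition~\ref{prop-small}, $u$ would be bounded in $[t_n,T)\times B_{\lambda_n}$, and $0$ would not be a blow-up point.

\smallskip
{\bf Step 2.} {\it Uniform estimate up to $t=0$ in one ball.}
By scale invariance, \eqref{contra} says that the integral of $|v_n(-1,\cdot)|^{q^*}$ over $B_{r/\lambda_n}$ is at most $M_1$.
Hence $\tilde v(-1,\cdot)\in L^{q^*}(\R^N)$ by Fatou's lemma.
This function is Lipschitz by (R1), so it tends to $0$ at infinity.
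We can therefore fix $b$ such that $\overline{B_K(b)}\subset D$ and $|v(-1,\cdot)|\le\eps/2$ in $B_K(b)$.

For large $n$ we then have $B_K(b)\subset\Omega_n$ and $|v_n(-1,\cdot)|\le\eps$ in $B_K(b)$.
Proposition~\ref{prop-small} gives $|v_n|\le2\eps$ in $[-1,0)\times B_1(b)$.
By (R1), there is $C_0$ independent of $n$ such that
\begin{equation}\label{lip}
|\partial_tv_n|\le C_0\quad\hbox{ in }(-1/2,0)\times B,\qquad B:=B_{1/2}(b).
\end{equation}

\smallskip
{\bf Step 3.} {\it Vanishing at $t=0$ and proof of assertion (ii).}
Set $U(x)=\liminf_{j\to\infty}|u(t_j,x)|$. By \eqref{contra} and Fatou's lemma, $U\in L^{q^*}(B_r)$.
Fix a large $n$ and $(t,x)\in(-1/2,0)\times B$.
Integrating \eqref{lip} between the times $t$ and $(t_j-T)/\lambda_n^2$, and letting $j\to\infty$, we obtain
$$|v_n(t,x)|\le C_0|t|+\lambda_n^{2\beta}U(\lambda_nx).$$
Since $2\beta q^*=N$, it follows that
$$\int_B\bigl(|v_n(t,x)|-C_0|t|\bigr)_+^{q^*}\,dx\le\int_{\lambda_nB}U^{q^*}\,dx.$$
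The sets $\lambda_nB$ shrink to the origin, so the right-hand side tends to $0$ as $n\to\infty$.
By \eqref{conv} and $B\subset D$, we conclude that $|\tilde v|\le C_0|t|$ in $(-1/2,0)\times B$.
Proposition~\ref{prop-BU} now gives $\tilde v(-1,\cdot)\equiv0$. This contradicts \eqref{nontrivial} and proves (ii).

\smallskip
{\bf Step 4.} {\it Proof of assertion (i).}
There is nothing to prove unless $u(t')\in L^{q^*}(\Omega)$ for some $t'\in(0,T)$.
In that case, by (ii), it is enough to show that a blow-up point exists.

Fix $t''\in(t',T)$. Since $u$ is bounded on $[t',t'']\times\Omega$, the maximum principle gives
$$|u(t'')|\le C\,e^{(t''-t')\Delta}|u(t')|,$$
where $e^{t\Delta}$ is the heat semigroup of $\R^N$.
The right-hand side is the convolution of a Gaussian with a function in $L^{q^*}\cap L^\infty\subset L^{q^*+1}$, so it tends to $0$ as $|x|\to\infty$.
With $\lambda=\sqrt{T-t''}$, Proposition~\ref{prop-small} thus applies to $\lambda^{2\beta}u(T+\lambda^2t,\lambda x)$ at every point $b$ with $|b|$ large enough.
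Hence $u$ is bounded in $[t'',T)\times\{|x|\ge R\}$ for some $R>0$.
Since $\|u(t)\|_\infty\to\infty$, the compact set $\overline\Omega\cap\overline{B_R}$ contains a blow-up point. \qed

\begin{thebibliography}{99}

\bibitem{AN67} S. Agmon and L. Nirenberg,
{\it Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space},
Comm. Pure Appl. Math. 20 (1967), 207--229.

\bibitem{AHV97} D. Andreucci, M. A. Herrero and J. J. L. Vel\'azquez,
{\it Liouville theorems and blow up behaviour in semilinear reaction diffusion systems},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 14 (1997), 1--53.

\bibitem{BT73} C. Bardos and L. Tartar,
{\it Sur l'unicit\'e r\'etrograde des \'equations paraboliques et quelques questions voisines},
Arch. Rational Mech. Anal. 50 (1973), 10--25.

\bibitem{BMT24} T. Barker, H. Miura and J. Takahashi,
{\it Critical norm blow-up rates for the energy supercritical nonlinear heat equation}, arXiv:2412.09876.

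\bibitem{BC96} H. Brezis and T. Cazenave,
{\it A nonlinear heat equation with singular initial data}, J. Anal. Math. 68 (1996), 277--304.

\bibitem{dPMW19} M. del Pino, M. Musso and J. Wei,
{\it Type II blow-up in the 5-dimensional energy critical heat equation}, Acta Math. Sin. (Engl. Ser.) 35 (2019), 1027--1042.

\bibitem{EFV06} L. Escauriaza, F. J. Fern\'andez and S. Vessella,
{\it Doubling properties of caloric functions}, Appl. Anal. 85 (2006), 205--223.

\bibitem{ESS03} L. Escauriaza, G. Seregin and V. \v{S}ver\'ak,
{\it $L_{3,\infty}$-solutions of the Navier--Stokes equations and backward uniqueness}, Russian Math. Surveys 58 (2003), 211--250.

\bibitem{FI14} Y. Fujishima and K. Ishige,
{\it Blow-up set for type I blowing up solutions for a semilinear heat equation},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 31 (2014), 231--247.

\bibitem{FI26} Y. Fujishima and K. Ishige,
{\it Nonexistence of boundary blow-up for nonnegative type I solutions of a semilinear heat equation}, arXiv:2612.23597.

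\bibitem{GK89} Y. Giga and R. V. Kohn,
{\it Nondegeneracy of blowup for semilinear heat equations}, Comm. Pure Appl. Math. 42 (1989), 845--884.

\bibitem{LSU} O. A. Lady\v{z}enskaja, V. A. Solonnikov and N. N. Ural'ceva,
{\it Linear and Quasilinear Equations of Parabolic Type}, Transl. Math. Monogr. 23, Amer. Math. Soc., Providence, 1968.

\bibitem{MT26} H. Miura and J. Takahashi,
{\it Blow-up of the critical norm for a supercritical semilinear heat equation}, J. Eur. Math. Soc. 28 (2026), 4321--4385.

\bibitem{MT23} H. Miura and J. Takahashi,
{\it Critical norm blow-up for the energy supercritical nonlinear heat equation}, arXiv:2310.09750.

\bibitem{MS19} N. Mizoguchi and Ph. Souplet,
{\it Optimal condition for blow-up of the critical $L^q$ norm for the semilinear heat equation},
Adv. Math. 355 (2019), 106763; arXiv:1812.11352.

\bibitem{PW13} K. D. Phung and G. Wang,
{\it An observability estimate for parabolic equations from a measurable set in time and its applications},
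J. Eur. Math. Soc. 15 (2013), 681--703.

\bibitem{Poon96} C.-C. Poon,
{\it Unique continuation for parabolic equations}, Comm. Partial Differential Equations 21 (1996), 521--539.

\bibitem{Sch12} R. Schweyer,
{\it Type II blow-up for the four dimensional energy critical semi linear heat equation}, J. Funct. Anal. 263 (2012), 3922--3983.

\bibitem{Ser12} G. Seregin,
{\it A certain necessary condition of potential blow up for Navier--Stokes equations}, Comm. Math. Phys. 312 (2012), 833--845.

\bibitem{Sou09} Ph. Souplet,
{\it Single-point blow-up for a semilinear parabolic system}, J. Eur. Math. Soc. 11 (2009), 169--188.

\bibitem{Tor26} B. T. Torebek,
{\it Absence of type I boundary blow-up for semilinear heat equations in general domains}, arXiv:2612.26892.

\end{thebibliography}

\end{document}
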